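\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Graph Distances in Scale-Free Percolation with Critical Decay]{Polynomial Graph Distances and a Universal Scaling Limit for Scale-Free Percolation with Critical Decay}
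\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study graph distances in scale-free percolation (SFP) on $\ZZ^d$ on the line $\alpha=2$, $\tau>3$, which separates the polylogarithmic from the linear regime. The best previous bounds on the distance between $x$ and $y$ were $\exp(c\sqrt{\log|x-y|})$ from below and a power of $|x-y|$ from above.

We show that the distance has order exactly $|x-y|^{\theta}$, where $\theta\in(0,1)$ is the distance exponent of homogeneous long-range percolation with intensity $\lambda(\frac{\tau-1}{\tau-3})^2$. Thus, unlike in both neighbouring regimes, the exponent depends on the degree distribution. In fact, the two graphs can be coupled so that their metrics are asymptotically proportional, uniformly over all pairs of vertices in a large box. This identifies the scaling limit of SFP as the random metric of Ding, Fan and Huang, and it gives a shape theorem. With a slowly varying correction to the normalization, the scaling limit holds for every weight distribution of finite variance, whereas infinite variance makes distances subpolynomial. The same proof covers general connection kernels and first passage percolation.
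\end{abstract}
\maketitle

\section{Introduction and Main results}

Scale-free percolation (SFP)~\cite{DHH}, geometric inhomogeneous random graphs (GIRG)~\cite{BKL} and hyperbolic random graphs (HRG)~\cite{Kri} are standard models for networks that have both a geometry and heavy-tailed degrees. How the graph distance $d_G(x,y)$ grows with the geometric distance $|x-y|$ is one of the basic questions about them, since it limits the speed of anything that spreads along the edges. The answer depends on the power-law exponent $\tau$ of the degrees and on a parameter $\alpha>1$ that controls the decay of the connection probability.

For $\tau\in(2,3)$, distances are doubly logarithmic~\cite{DHH}. For $\tau>3$ and $\alpha>2$, they are linear~\cite{Berger,DHW}. For $\tau>3$ and $\alpha\in(1,2)$, they are $(\log|x-y|)^{\Delta\pm o(1)}$ with $\Delta=1/\log_2(2/\alpha)$. Here the upper bound is due to Biskup~\cite{Biskup}. The lower bound was proved in part of the regime by Hao and Heydenreich~\cite{HH}, and in a larger part by Lakis, Lengler, Petrova and Schiller~\cite{LLPS}, who conjectured that it holds throughout. Chatterjee, Dey and Kim~\cite{CDK} have recently confirmed this. So for $\tau>3$ and $\alpha\ne2$, the growth exponents are the same as in the model without weights, long-range percolation (LRP).

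The transition between the polylogarithmic and the linear regime takes place at $\alpha=2$, and much less is known there. For LRP, Ding and Sly~\cite{DS} in dimension one and B\"aumler~\cite{BauD} in all dimensions proved that distances have order $|x-y|^{\theta(\beta)}$, where the exponent depends on the edge intensity $\beta$. Ding, Fan and Huang~\cite{DFH} then showed that the rescaled metric converges to a random limit. These works concern independent edges and use an exact self-similarity. SFP has neither property. For SFP with $\alpha=2$, $\tau>3$ and edge parameter $\lambda$, the best bounds we are aware of are
\[
\exp\big(c\sqrt{\log|x-y|}\big)\ \le\ d_G(x,y)\ \le\ |x-y|^{\theta(\lambda)+o(1)}.
\]
The lower bound is \cite[Corollary 1.12]{CDK}, and the upper bound comes from setting all weights to one.

In this paper we determine the distances on this line, and neither bound turns out to be tight. We prove that $d_G(x,y)$ has order $|x-y|^{\theta(\beta)}$ with $\beta=\lambda\,\EE[w^2]^2$, where $w$ is the weight of a vertex. More strongly, on large scales the whole metric of SFP is a deterministic multiple of the metric of LRP with this intensity. In particular, SFP has a scaling limit, and the limit depends on the weights only through their second moment. As in the central limit theorem, no higher moment is needed.

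We first define the models and state the results. Section~\ref{sec:coupling} constructs the coupling, and Section~\ref{sec:LRP} contains estimates for LRP. The two main steps are in Sections~\ref{sec:transfer} and~\ref{sec:rigid}, and they are combined in Section~\ref{sec:main}. Appendix~\ref{sec:GIRG} derives a polynomial lower bound for GIRG and HRG.

\subsection{Preliminaries and Random Graph Models}
The dimension $d\ge1$ is fixed throughout, and $|\cdot|$ is the Euclidean norm.

\medskip\noindent\textbf{Scale-Free Percolation (SFP).}
We use the definition of~\cite{LLPS}. The vertices $x\in\ZZ^d$ carry i.i.d.\ weights $w_x\ge 1$. Unless stated otherwise, $\PP(w_x\ge z)=z^{1-\tau}$ for $z\ge1$. All \emph{grid edges}, that is, pairs with $|x-y|=1$, are present. Given the weights, every other pair is an edge independently with probability
\[
\min\Big\{1,\ \lambda\Big(\frac{w_xw_y}{|x-y|^d}\Big)^{\alpha}\Big\},\qquad \lambda>0.
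\]

\medskip\noindent\textbf{Geometric Inhomogeneous Random Graphs (GIRG).}
Here $n$ vertices receive weights as above and independent uniform positions in a cube or torus of volume $n$. There are no grid edges, and the connection probabilities are those of SFP up to constant factors. HRG is a special case with $d=1$, see~\cite{BKL}.

\medskip\noindent\textbf{Long-Range Percolation (LRP).}
For $\beta>0$, LRP with intensity $\beta$ is the graph $H$ on $\ZZ^d$ in which each pair $x\neq y$ is an edge independently with probability
\[
1-\exp\Big(-\beta\int_{x+[0,1)^d}\int_{y+[0,1)^d}|u-v|^{-2d}\,du\,dv\Big).
\]
This equals $1$ if $|x-y|_\infty=1$, and it is $\beta|x-y|^{-2d}(1+O(1/|x-y|))$. We write $D$ for the graph distance of $H$. For a cube $R\subset\ZZ^d$, we write $D_R$ for the graph distance of the induced graph $H[R]$, and $\diam(R)=\max_{x,y\in R}D_R(x,y)$. So $\diam$ always refers to $H$.

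\medskip\noindent\textbf{Terminology.}
An event holds \emph{with high probability} (w.h.p.) if its probability tends to one. We write $X_n=\Theta_\PP(a_n)$ if both $X_n/a_n$ and $a_n/X_n$ are tight. The set of vertices within graph distance $k$ of $x$ in a graph $G$ is $\cB_G(x,k)$, and $\Gamma_n=[-n,n]^d\cap\ZZ^d$. The $L^q$ norm of a random variable is $\|\cdot\|_q$.

\medskip
The next theorem lists the known results on LRP that we use.

\begin{thm}[Known Results for LRP]\label{thm:known}
For every $\beta>0$ there is $\theta=\theta(\beta)\in(0,1)$, also depending on $d$, such that the following hold.
\begin{enumerate}
\item[(a)] \cite[Theorems 1.1 and 6.1]{BauD} We have $D(x,y)=\Theta_\PP(|x-y|^\theta)$. For every $q\geq1$ there is $A_q$ such that $\|\diam(R)\|_q\le A_qr^\theta$ for all cubes $R$ of side $r\ge1$.
\item[(b)] \cite[Theorem 1.4 and Corollary 1.2]{BauG} There is $A$ such that $\PP(D(x,y)\le k)\le Ak^{2d/\theta}|x-y|^{-2d}$ for all $x\ne y$ and $k\ge1$. Moreover, $|\cB_H(0,k)|=\Theta_\PP(k^{d/\theta})$.
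\item[(c)] \cite{BauB,BauD} The function $\theta(\beta)$ is continuous and strictly decreasing, and it tends to $0$ as $\beta\to\infty$.
\item[(d)] \cite[Theorem 1.1]{DFH} Let $a_n=\Theta(n^\theta)$ be the median of $D(0,(n,\dots,n))$. Then $a_n^{-1}D(\lfloor n\cdot\rfloor,\lfloor n\cdot\rfloor)$ converges in law, locally uniformly on $\RR^{2d}$, to a random continuous pseudometric $\mathbf D_\beta$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\small\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c}
\toprule
\textbf{Model} & $\alpha\in(1,2)$ & $\alpha=2$ & $\alpha>2$\\
\midrule
LRP & $(\log r)^{\Delta\pm o(1)}$ \cite{Biskup} & $\Theta_\PP(r^{\theta(\beta)})$ \cite{DS,BauD} & $\Theta_\PP(r)$ \cite{Berger}\\
SFP, $\tau>3$ & $(\log r)^{\Delta\pm o(1)}$ \cite{LLPS,CDK} & {\boldmath$\Theta_\PP(r^{\theta(\beta)})$, $\beta=\lambda(\frac{\tau-1}{\tau-3})^2$} & $\Theta_\PP(r)$ \cite{DHW}\\
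\bottomrule
\end{tabular}
\medskip
\caption{Graph distance between two vertices at geometric distance $r$. The bold entry is Theorem~\ref{thm:typical}.}
\end{table}

\subsection{Our results}
We begin with the order of the distance between two vertices.

\begin{thm}[Typical Graph Distances in SFP]\label{thm:typical}
Consider SFP with $\alpha=2$, $\tau>3$ and any $\lambda>0$. Then, as $|x-y|\to\infty$,
\[
d_G(x,y)=\Theta_\PP\big(|x-y|^{\theta(\beta)}\big),\qquad\text{where }\ \beta=\lambda\Big(\frac{\tau-1}{\tau-3}\Big)^2 .
\]
\end{thm}

By Theorem~\ref{thm:known}(c), the exponent increases continuously and strictly from $0$ to $\theta(\lambda)$ as $\tau$ goes from $3$ to $\infty$. No closed formula for the function $\theta$ is known, and we do not obtain one. Since $\EE[w^2]=\frac{\tau-1}{\tau-3}$, Theorem~\ref{thm:typical} is a consequence of the following much more precise result.

\begin{thm}[Universal Scaling Limit of SFP]\label{thm:SFP}
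Consider SFP with $\alpha=2$, $\lambda>0$ and an arbitrary distribution of the weights $w\ge1$.
\begin{enumerate}
\item[(i)] Suppose that $\EE[w^2]<\infty$, and let $\beta=\lambda\EE[w^2]^2$ and $\theta=\theta(\beta)$. There are a coupling with LRP of intensity $\beta$ and a deterministic slowly varying function $\mu>0$ such that
\[
n^{-\theta}\max_{x,y\in\Gamma_n}\Big|\frac{d_G(x,y)}{\mu(n)}-D(x,y)\Big|\longrightarrow0\qquad\text{in probability.}
\]
Hence $d_G(\lfloor n\cdot\rfloor,\lfloor n\cdot\rfloor)/(\mu(n)a_n)$ converges in law to $\mathbf D_\beta$, locally uniformly.
\item[(ii)] If $\EE[w^{2+\eta}]<\infty$ for some $\eta>0$, then $\mu$ can be taken to be a constant.
\item[(iii)] If $\EE[w^2]=\infty$, then for every $\eps>0$, w.h.p.\ $\max_{x,y\in\Gamma_n}d_G(x,y)\le n^\eps$.
\end{enumerate}
\end{thm}

Thus distances at $\alpha=2$ are polynomial if and only if the weights have finite variance. In particular, the condition $\tau>3$ in Theorem~\ref{thm:typical} is sharp. The coupling also describes the $k$-neighbourhood of a vertex, whose shape is that of a ball in LRP.

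\begin{corollary}[Shape Theorem for $k$-Balls in SFP]\label{cor:shape}
Let $\alpha=2$ and $\tau>3$. Under the coupling of Theorem~\ref{thm:SFP}, for every $\eps>0$,
\[
\lim_{k\to\infty}\PP\Big(\cB_H\big(0,(1-\eps)k/\mu\big)\subseteq\cB_G(0,k)\subseteq\cB_H\big(0,(1+\eps)k/\mu\big)\Big)=1 .
\]
In particular, $|\cB_G(0,k)|=\Theta_\PP(k^{d/\theta})$.
\end{corollary}

Our upper bounds use the grid edges. The lower bounds remain valid if these are removed, and they also carry over to GIRG and HRG. We do not determine the exact exponent in those models.

\begin{corollary}[Polynomial Distances in GIRG and HRG]\label{cor:GIRG}
Consider a GIRG with $\alpha=2$ and $\tau>3$. There is $\gamma>0$ such that w.h.p.\ two uniformly chosen vertices have graph distance at least $n^{\gamma}$.
\end{corollary}

\subsection{First passage percolation and general kernels}\label{sec:general}
We prove Theorem~\ref{thm:SFP} in the following generality. Let $(w_x)_{x\in\ZZ^d}$ be i.i.d.\ with values in any measurable space, let $\kappa\ge0$ be a symmetric measurable function, and write $\kappa_{xy}=\kappa(w_x,w_y)$. Fix a nondecreasing function $\varphi$ with $1-e^{-z}\le\varphi(z)\le\min\{1,z\}$. The graph $G$ contains all grid edges. Given the weights, it contains every other pair $xy$ independently with probability $\varphi(\kappa_{xy}|x-y|^{-2d})$.

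The edges of $G$ receive i.i.d.\ \emph{costs}, which are strictly positive and have finite moments of all orders. The \emph{cost-distance} $T(x,y)$ is the infimum of the costs of paths from $x$ to $y$, and $T_R$ is the cost-distance in $G[R]$. Unit costs give $T=d_G$, and exponential costs give first passage percolation (FPP) as in~\cite{LLPS}. Expectations of $\kappa$ refer to two independent weights.

\begin{thm}[Universality for Cost-Distances]\label{thm:main}
If $\beta:=\EE\kappa\in(0,\infty)$, then there are a coupling of $G$ with LRP of intensity $\beta$ and a deterministic slowly varying function $\mu>0$ such that
\[
n^{-\theta(\beta)}\max_{x,y\in\Gamma_n}\Big|\frac{T(x,y)}{\mu(n)}-D(x,y)\Big|\longrightarrow0\qquad\text{in probability.}
\]
If moreover $\EE\kappa^{1+\eta}<\infty$ for some $\eta>0$, then $\mu$ can be taken to be a constant. If $\EE\kappa=\infty$, then for every $\eps>0$, w.h.p.\ $\max_{x,y\in\Gamma_n}T(x,y)\le n^\eps$.
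\end{thm}

Theorem~\ref{thm:SFP} is the case of unit costs, $\kappa(w,w')=\lambda(ww')^2$ and $\varphi(z)=\min\{1,z\}$.

Let us describe the proof. Edges of $G$ are attached preferentially to heavy vertices, so we cannot couple $G$ and $H$ edge by edge. Instead, we match their long edges up to a small displacement of the endpoints. We then consider the best constants $c_n^\pm$ for which, roughly, $c_n^-D\le T\le c_n^+D$ holds on scale $n$. The first main step shows that each of these inequalities passes to larger scales with almost no loss. It treats the comparison on the smaller scale as a black box, so we never count paths through heavy vertices. This is why a first moment of $\kappa$ suffices. The second main step shows that if the upper inequality is not nearly an equality, then its constant improves by a fixed factor on a larger scale. Together, the two steps force $c_n^+/c_n^-\to1$.

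The idea of improving an optimal bi-Lipschitz constant, by showing that geodesics pass through places where it is not attained, is due to Gwynne and Miller~\cite{GM}. Ding, Fan and Huang~\cite{DFH} adapted it to LRP, using additional long edges to attract geodesics, and our second step follows this idea. They compare two continuum metrics that are determined by the same edges and are known to scale with the same exponent. Neither property is available to us at the outset, and we work directly with the discrete graphs. Their theorem is used only to pass from our coupling to convergence in law.

\medskip\noindent\textbf{Asymptotics and Probability Theory.}
Until the end of the proof of Theorem~\ref{thm:main} we assume $\beta=\EE\kappa\in(0,\infty)$ and write $\theta=\theta(\beta)$. The letter $A$ denotes constants that depend only on the model and may change from line to line. We use the Harris and BK inequalities~\cite{Grimmett}, and two further standard tools. \emph{Finner's inequality}~\cite{Finner} states that if events $E_1,\dots,E_j$ are determined by independent variables, each of which is used by at most $k_0$ of the events, then $\PP(\bigcap_iE_i)\le\prod_i\PP(E_i)^{1/k_0}$. \emph{Rosenthal's inequality}~\cite{Ros} states that for $p\ge1$ and independent $\xi_i\ge0$,
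\[
\Big\|\sum_i\xi_i\Big\|_p\le A_p\Big(\sum_i\EE\xi_i+\Big(\sum_i\EE\xi_i^p\Big)^{1/p}\Big).
\]

\section{Coupling SFP with LRP}\label{sec:coupling}

From now on, cubes are subsets of $\ZZ^d$ and $\dist$ refers to the maximum norm. A \emph{scale} is a power of two. For a scale $\ell$, an \emph{$\ell$-box} is a cube $z+[0,\ell)^d$ with $z\in\ell\ZZ^d$, and an \emph{$\ell$-window} is such a cube with $z\in(\ell/4)\ZZ^d$. For a cube $R$, let $R^*$ be the concentric cube with three times the side length. Windows are only considered for $\ell\ge\ell_0$, where $\ell_0$ is a sufficiently large constant.

Let $B=\lceil16/\theta\rceil$. Given $x\ne y$, let $s$ be the largest scale for which the $s$-boxes $Q\ni x$ and $Q'\ni y$ satisfy $\dist(Q,Q')\ge s^B$. We call $Q\times Q'$ the \emph{block} of $xy$, and $s$ its \emph{side}. The blocks partition the pairs of distinct vertices, and
\begin{equation}\label{eq:side}
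s^B\le|x-y|_\infty\le(3s)^B .
\end{equation}
Unless we speak of oriented blocks, we identify $Q\times Q'$ with $Q'\times Q$.

For a block $e$, let $h_e$ be the probability that $H$ has an edge in $e$. Let $g_e$ be the conditional probability, given the weights, that $G$ has an edge in $e$. We first sample the weights and $H$ independently. Then we treat each block $e$ separately, using one fresh auxiliary random variable. We decide whether $G$ has an edge in $e$ by the maximal coupling of Bernoulli variables with means $g_e$ and $h_e$, where the second variable indicates an edge of $H$ in $e$. If the answer is yes, we sample the edges of $G$ in $e$ and their costs from their conditional law. This gives $G$ the correct distribution. Given the weights, the probability that exactly one of the two graphs has an edge in $e$ is $|g_e-h_e|$.

The weights, the states of the edges of $H$ and the auxiliary variables are independent, and we call them the \emph{inputs}. By~\eqref{eq:side}, the block of a pair in an $\ell$-window $R$ has side at most $\ell/8$ and lies in $R\times R$. Hence $G[R]$ and its costs are determined by the inputs inside $R$. Moreover, the joint law of $G[R]$, its costs and $H[R^*]$ is the same for all $\ell$-windows, up to translation.

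We call a family $(Y_R)$ of random variables indexed by the $\ell$-windows \emph{local} if $Y_R$ is determined by $G[R]$, its costs, and the edges of $H$ with an endpoint in $R^*$. Each input is then used by at most $k_0:=2\cdot12^d$ of the $Y_R$, so Finner's inequality applies. A family indexed by the $\ell$-boxes is extended by zero to the other windows.

The quality of the coupling is measured by the nonincreasing function
\[
\omega(\ell)=\ell^{-1/(4B)}+\EE\big(\kappa-\ell^{1/(4B)}\big)_+,
\]
which tends to zero because $\EE\kappa<\infty$.

\begin{lemma}[Long Edges are Matched]\label{lem:match}
Let $\ell\ge\ell_0$ and $2\le K\le\ell$ be scales, and let $\Lambda=[0,K\ell)^d$. Call a pair $xy$ \emph{long} if $|x-y|_\infty>\ell/8$. With probability at least $1-AK^d\omega(\ell)$, the following event $\cE$ occurs:
\begin{itemize}
\item every long edge $xy$ of $G[\Lambda]$ satisfies $D_\Lambda(x,y)\le\ell^{\theta/2}$, and
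\item every long edge $xy$ of $H[\Lambda]$ satisfies $T_\Lambda(x,y)\le\ell^{3\theta/8}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e$ be the block of a long pair in $\Lambda$. Its side satisfies $\ell^{1/B}/A\le s\le\ell^{\theta/8}$, and $|x-y|$ varies over $e$ by a factor $1+O(1/s)$. Put
\[
\rho_e=\sum_{xy\in e}|x-y|^{-2d}\le 1/s,\qquad Z_e=\sum_{xy\in e}\kappa_{xy}|x-y|^{-2d}.
\]
Then $h_e=\beta\rho_e(1+O(1/s))$ and $1-e^{-Z_e}\le g_e\le Z_e$. Therefore $|g_e-h_e|\le|Z_e-\beta\rho_e|+A\rho_e/s$.

Truncate $\kappa$ at $M=\ell^{1/(4B)}$. Terms of $Z_e$ without a common vertex are independent, so the truncated sum has variance at most $AM^2\rho_e^2s^{-d}$. It follows that
\[
\EE|g_e-h_e|\le A\rho_e\big(\EE(\kappa-M)_++Ms^{-d/2}+1/s\big)\le A\rho_e\,\omega(\ell).
\]
The sum of $\rho_e$ over the blocks in question is at most $AK^d$. So with probability at least $1-AK^d\omega(\ell)$, each of them contains edges of both graphs or of neither. Since the costs have all moments, with probability at least $1-A/\ell$ all edges of $G[\Lambda]$ cost at most $\ell^{\theta/8}$.

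On these two events, we can replace a long edge of either graph by an edge of the other graph in the same block, together with at most $2ds$ grid edges. The two bounds follow because $\ell_0$ is large.
\end{proof}

\section{Estimates for Paths in LRP}\label{sec:LRP}

We first turn Theorem~\ref{thm:known}(b) into a bound for boxes. Let $Q,Q'$ be $r$-boxes. Each has diameter at most $Ar^\theta$ with probability at least $1/2$. If both do, and $D(Q,Q')\le\lceil r^\theta\rceil$, then their corners have distance at most $Ar^\theta$. All three events are increasing, so the Harris inequality gives
\begin{equation}\label{eq:boxbox}
\PP\big(D(Q,Q')\le\lceil r^\theta\rceil\big)\le A\big(1+\dist(Q,Q')/r\big)^{-2d}.
\end{equation}
Summing over $Q'$, we get for all $L\ge r$ that
\begin{equation}\label{eq:escape}
\PP\big(D(Q,z)\le r^\theta\text{ for some $z$ with }\dist(Q,z)\ge L\big)\le A(r/L)^d .
\end{equation}

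The next lemma says that a connected set cannot collect much more than its share of a local quantity. It is an analogue of the bounds for greedy lattice animals, and we use a decomposition into level sets as in~\cite{Martin}. It is important that the quantity may depend on $H$ itself.

\begin{lemma}[Sums along Connected Sets]\label{lem:sums}
There is an integer $p\ge 2d/\theta$, depending only on $d$ and $\beta$, with the following property. Let $(Y_R)$ be a nonnegative local family on the $\ell$-windows with $\|Y_R\|_p\le y$ for all $R$, and let $\Lambda$ be a cube of side $K\ell$, where $K\ge1$. Then there is a random variable $Z\ge0$ with $\|Z\|_p\le AyK^{\theta/2}$ such that
\[
\sum_{R:\,R\cap S\ne\emptyset}Y_R\le Ay\,|S|\,\ell^{-\theta}+Z\qquad\text{for all $S\subseteq\Lambda$ with $H[S]$ connected.}
\]
\end{lemma}

\begin{proof}
Call a random family $\cF$ of $\ell$-windows \emph{$\eta$-sparse} if, for every $j$, any $j$ distinct windows all belong to $\cF$ with probability at most $\eta^j$. Let $\cF$ be $\eta$-sparse with $\eta\le\eta_0$, where $\eta_0$ is a small constant chosen below. Let $r\ge\ell$ be the largest scale with $(r/\ell)^d\eta^{1/8}\le\eta_0^{1/8}$, and let $N(S)$ be the number of windows of $\cF$ that meet $S$. Let $J$ be the largest value of $N(S)$ among connected $S\subseteq\Lambda$ with $N(S)\ge|S|r^{-\theta}$, with $J=0$ if there is no such set. Then all connected $S\subseteq\Lambda$ satisfy
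\begin{equation}\label{eq:NS}
N(S)\le|S|r^{-\theta}+J\le2(\eta/\eta_0)^{\theta/(8d)}|S|\ell^{-\theta}+J .
\end{equation}
We claim that
\begin{equation}\label{eq:J}
\PP(J=j)\le AK^de^{-j}\eta^{j/8}\qquad\text{for all }j\ge1 .
\end{equation}

Suppose that $S$ attains $J=j$. Choose a point of $S$ in each of the $j$ windows, and take a minimal tree in $H[S]$ that contains these points. Cutting it at the chosen points and at its branch points yields at most $2j$ paths. We cut these further into at most $2j+|S|r^{-\theta}\le3j$ paths of length at most $\lceil r^\theta\rceil$, and add paths of length zero to obtain exactly $3j$. This defines a \emph{skeleton}: a rooted plane tree with $3j$ edges, whose vertices are labelled by the $r$-boxes that contain the endpoints of the paths. The root label meets $\Lambda$. The skeleton is \emph{realized}, in the sense that the labels of adjacent vertices are joined by edge-disjoint paths of length at most $\lceil r^\theta\rceil$.

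By the BK inequality, a fixed skeleton is realized with probability at most the product of the bounds~\eqref{eq:boxbox} over its edges. There are at most $4^{3j}$ plane trees and $AK^d$ root labels. Since $\frac34\cdot2d>d$, we obtain
\[
\sum_{\text{skeletons}}\PP(\text{the skeleton is realized})^{3/4}\le AK^dA^j .
\]
At most $Aj(r/\ell)^d$ windows meet the labels of a given skeleton, so there are at most $(A(r/\ell)^d)^j$ choices for the set of $j$ windows. Now use $\PP(E\cap E')\le\PP(E)^{3/4}\PP(E')^{1/4}$, which requires no independence. It gives
\[
\PP(J=j)\le AK^d\big(A(r/\ell)^d\eta^{1/4}\big)^j\le AK^d\big(A\eta_0^{1/8}\big)^j\eta^{j/8}.
\]
This proves~\eqref{eq:J} for a suitable $\eta_0$, which we now fix.

Choose $p\ge16dk_0/\theta$ with $2^{-p/k_0}\le\eta_0$. Colour the windows independently and uniformly with $\lceil1/\eta_0\rceil$ colours. Each colour class is $\eta_0$-sparse. By~\eqref{eq:NS} and~\eqref{eq:J}, a connected set $S$ therefore meets at most $A|S|\ell^{-\theta}+J_0$ windows in total, where $\|J_0\|_p\le AK^{d/p}$.

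For $i\ge1$, the family $\cF_i=\{R:Y_R>2^iy\}$ is $2^{-ip/k_0}$-sparse by the inequalities of Markov and Finner. So $S$ meets at most $A4^{-i}|S|\ell^{-\theta}+J_i$ of its windows, where $J_i$ is the variable $J$ for this family. Since $Y_R\le2y+\sum_{i\ge1}2^iy\one_{R\in\cF_i}$, the asserted inequality holds with
\[
Z=2yJ_0+\sum_{i\ge1}2^iyJ_i .
\]

It remains to bound $Z$. Let $Y^*$ be the maximum of $Y_R$ over the windows that meet $\Lambda$, so that $\|Y^*\|_p\le AyK^{d/p}$. We have $J_i=0$ unless $2^iy<Y^*$. Hence the terms with $i\ge1$ and $J_i\le16k_0$ contribute at most $32k_0Y^*$. For the others, \eqref{eq:J} gives $\|J_i\one_{J_i>16k_0}\|_p\le AK^{d/p}4^{-i}$. Altogether, $\|Z\|_p\le AyK^{d/p}\le AyK^{\theta/2}$.
\end{proof}

We fix this $p$ for the rest of the paper. Next we show that there are few places from which a path can travel far in a short time. For scales $r\le\ell/64$, call an $r$-box $q$ \emph{$\ell$-fast} if there are $x\in q$ and $z\in\ZZ^d$ with $|x-z|_\infty\ge\ell/8$ and $D(x,z)\le r^\theta$.

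\begin{lemma}[Fast Boxes are Rare]\label{lem:fast}
For an $\ell$-window $R$, let $\Phi_R$ be the sum of $\diam(q)+r^\theta$ over the $\ell$-fast $r$-boxes $q\subseteq R$. Then $(\Phi_R)$ is local and $\EE\Phi_R\le Ar^\theta$.
\end{lemma}

\begin{proof}
Locality follows by stopping a path when it first reaches distance at least $\ell/8$ from its starting point. By~\eqref{eq:escape}, a box is fast with probability at most $A(r/\ell)^d$. This event is increasing, while $\diam(q)$ is decreasing. By the Harris inequality, each of the $(\ell/r)^d$ boxes thus contributes at most $A(r/\ell)^dr^\theta$ in expectation.
\end{proof}

\begin{lemma}[Isolating a Box]\label{lem:isolate}
For every $M$ there is $\delta>0$ such that, for all large scales $\ell$, an $\ell$-box $Q$ satisfies $\PP(D(Q,\ZZ^d\setminus Q^*)>M\ell^\theta)\ge\delta$.
\end{lemma}

\begin{proof}
Let $r=\ell/K$ for a large scale $K$. Apply Lemma~\ref{lem:sums} on scale $r$ with $Y_R=1$. It shows that with probability at least $1/2$, every connected $S\subseteq Q^*$ meets at most $A|S|r^{-\theta}+AK^{\theta/2}$ of the $r$-boxes. With probability at least $\exp(-AK^d)$, no edge $xy$ of $H$ with $|x-y|_\infty>r$ has an endpoint in $Q^*$. Both events are decreasing, so they occur together with probability at least $\frac12\exp(-AK^d)$.

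In that case, a path from $Q$ visits at least $K$ of the $r$-boxes before it leaves $Q^*$. For large $K$, its length is therefore at least $Kr^\theta/A=K^{1-\theta}\ell^\theta/A$. Since $\theta<1$, we can choose $K$ so that this exceeds $M\ell^\theta$.
\end{proof}

\section{Transferring Distance Bounds to Larger Scales}\label{sec:transfer}

For an $\ell$-window $R$ and $c>0$, we measure the failure of the inequalities $T\le cD$ and $T\ge cD$ by
\[
X_R^+(c)=\ell^{-\theta}\max_{x,y\in R}\Big(\frac{T_R(x,y)}c-D_R(x,y)\Big),\qquad
X_R^-(c)=\ell^{-\theta}\max_{x,y\in R}\Big(D_{R^*}(x,y)-\frac{T_R(x,y)}c\Big).
\]
Both families are nonnegative and local, and $X_R^-(c)\le\ell^{-\theta}\diam(R)$. The norms
\[
u_\ell(c)=\|X^+_R(c)\|_p,\qquad v_\ell(c)=\|X^-_R(c)\|_p
\]
do not depend on $R$. The first is nonincreasing in $c$ and the second is nondecreasing. By dominated convergence, both are continuous, $u_\ell(c)\to0$ as $c\to\infty$, and $v_\ell(c)\to0$ as $c\to0$. The last statement uses that costs are positive.

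\begin{prop}[Transfer between Scales]\label{prop:transfer}
There are constants $A_0\ge1$ and $\zeta,\eps_0\in(0,1)$ such that the following holds. Let $\ell\ge\ell_0$ and $2\le K\le\ell$ be scales, let $\ell^{-\theta/2}\le\eps\le\eps_0$, and put
\[
\eps'=A_0\big(\eps^\zeta K^{-\theta/2}+K^{A_0}\omega(\ell)^\zeta\big).
\]
\begin{enumerate}
\item[(a)] If $v_\ell(c)\le\eps$, then $v_{K\ell}\big(c/(1+A_0\eps^\zeta)\big)\le\eps'$.
\item[(b)] If $u_\ell(c)\le\eps$ and $c\ge\ell^{-\theta/8}$, then $u_{K\ell}\big((1+A_0\eps^\zeta)c\big)\le\eps'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n=K\ell$ and $\Lambda=[0,n)^d$, and let $\cE$ be the event of Lemma~\ref{lem:match}. Write $X_R$ for $X_R^-(c)$ in part (a) and for $X_R^+(c)$ in part (b). Put $a=\eps^{1/3}$, and note that $\ell^{\theta/2}\le a^2\ell^\theta$. Let $r$ be the smallest scale with $r^\theta\ge a\ell^\theta$. Then $r^\theta\le2a\ell^\theta$, and $r\le\ell/64$ if $\eps_0$ is small. With $\Phi_R$ as in Lemma~\ref{lem:fast}, call an $\ell$-window $R$ \emph{good} if
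\[
X_R\le a^2\qquad\text{and}\qquad\Phi_R\le\sqrt a\,\ell^\theta,
\]
and \emph{bad} otherwise. By Markov's inequality, $\PP(R\text{ is bad})\le A\sqrt a$. Define the local family
\[
Y_R=(\sqrt a+X_R)\ell^\theta+\one_{R\text{ bad}}\big(\diam(R)+\ell^\theta\big).
\]
The Cauchy--Schwarz inequality gives $\|Y_R\|_p\le A\eps^\zeta\ell^\theta$ with $\zeta=1/(12p)$. By Lemma~\ref{lem:sums}, all sets $S\subseteq\Lambda^*$ that are connected in $H$ satisfy
\begin{equation}\label{eq:Ysum}
\sum_{R\cap S\ne\emptyset}Y_R\le A\eps^\zeta|S|+Z,\qquad\text{where }\|Z\|_p\le A\eps^\zeta K^{-\theta/2}n^\theta .
\end{equation}

\smallskip\noindent\emph{Cutting a path.}
Let $x,y\in\Lambda$. In part (a), let $\pi$ be a cheapest path from $x$ to $y$ in $G[\Lambda]$. In part (b), let $\pi$ be a shortest path from $x$ to $y$ in $H[\Lambda]$. Put $x_1=x$. Let $x_{i+1}$ be the first vertex after $x_i$ with $|x_{i+1}-x_i|_\infty\ge\ell/8$, or $y$ if there is none. This cuts $\pi$ into $j$ pieces, with $x_{j+1}=y$.

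Choose an $\ell$-window $R_i\subseteq\Lambda$ that contains all points of $\Lambda$ within distance $\ell/4$ of $x_i$. The $i$-th piece is then a path in $R_i$, possibly followed by one long edge. Let $m_i=D_{\Lambda^*}(x_i,x_{i+1})$ in part (a), and $m_i=D_\Lambda(x_i,x_{i+1})$ in part (b). We attach labels to some of the indices $i\le j$.
\begin{itemize}
\item If $R_i$ is bad, then $i$ receives the label $R_i$.
\item If $R_i$ is good, $m_i\le a\ell^\theta$ and $i<j$, then $i$ receives the label $(R_i,q)$, where $q$ is the $r$-box of $x_i$. Note that $q\subseteq R_i$ is $\ell$-fast.
\end{itemize}
We now go from $x_1$ to $x_{j+1}$ in \emph{steps}. From $x_i$ we step to $x_{i+1}$ if $i$ has no label. Otherwise we step to $x_{i'+1}$, where $i'\ge i$ is the last index with the same label as $i$. In this way each label is used at most once. An unlabelled step has a good window, and it has $m_i>a\ell^\theta$ except possibly when $i=j$.

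\smallskip\noindent\emph{Proof of (a).}
Let $t_i$ be the cost of the $i$-th piece divided by $c$. On $\cE$,
\[
m_i\le\min\{t_i+X_{R_i}\ell^\theta,\ \diam(R_i)\}+a^2\ell^\theta .
\]
For an unlabelled step with $m_i>a\ell^\theta$, this gives $m_i\le t_i+2am_i$. A step with label $(R,q)$ has $D_{\Lambda^*}$-length at most $\diam(q)+r^\theta$, and for fixed $R$ these lengths sum to at most $\Phi_R\le Y_R$. A step with label $R$ has length at most $2\diam(R)+\ell^\theta\le2Y_R$.

Replace each step by a shortest path in $H[\Lambda^*]$, and let $S$ be the union of these paths. It is connected, contains $x$ and $y$, and meets the window of every label that was used. Hence
\[
|S|\le1+a\ell^\theta+\frac{T_\Lambda(x,y)}{(1-2a)c}+2\sum_{R\cap S\ne\emptyset}Y_R .
\]
We insert~\eqref{eq:Ysum}. For small $\eps_0$, the term $A\eps^\zeta|S|$ can be moved to the left-hand side. So on $\cE$, for all $x,y\in\Lambda$,
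\[
D_{\Lambda^*}(x,y)\le|S|\le(1+A\eps^\zeta)\frac{T_\Lambda(x,y)}c+A(a\ell^\theta+Z).
\]
The last term has $L^p$ norm at most $A\eps^\zeta K^{-\theta/2}n^\theta$. Outside $\cE$ we bound $X_\Lambda^-$ by $n^{-\theta}\diam(\Lambda)$, which contributes at most $A\,\PP(\cE^c)^{1/(2p)}$ to the $L^p$ norm. Together with Lemma~\ref{lem:match}, this proves (a).

\smallskip\noindent\emph{Proof of (b).}
Write $t=T_\Lambda/c$. Since $c\ge\ell^{-\theta/8}$, on $\cE$ we have
\[
t(x_i,x_{i+1})\le\min\{m_i,\ \diam(R_i)\}+X_{R_i}\ell^\theta+a^2\ell^\theta .
\]
An unlabelled step thus has $t$-length at most $(1+2a)m_i$, except possibly for a final step of $t$-length at most $3a\ell^\theta$. A step with label $(R,q)$ has $t$-length at most $(\diam(q)+a^2\ell^\theta)+3a\ell^\theta\le\diam(q)+4r^\theta$. A step with label $R$ has $t$-length at most $2(\diam(R)+X_R\ell^\theta)+\ell^\theta\le2Y_R$. We have $\sum_im_i=D_\Lambda(x,y)$. Using~\eqref{eq:Ysum} for the vertex set of $\pi$, we find on $\cE$ that
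\[
t(x,y)\le(1+2a)D_\Lambda(x,y)+3a\ell^\theta+4\sum_{R\cap\pi\ne\emptyset}Y_R\le(1+A\eps^\zeta)D_\Lambda(x,y)+A(a\ell^\theta+Z).
\]

The complement of $\cE$ needs some care, because we only control the $p$-th moment of $X_R$. Fix $K^d-1$ grid edges that connect the $\ell$-boxes $Q\subseteq\Lambda$ into a tree, and let $\Xi$ be their total cost. Then always
\[
\max_{x,y\in\Lambda}t(x,y)\le\Big[\frac\Xi c+\sum_Q\big(\diam(Q)+K\ell^\theta\big)\Big]+\ell^\theta\sum_QX_Q\one\{X_Q>\eps K^{d/p}\}.
\]
The bracket has $L^{2p}$ norm at most $AK^{d+1}\ell^\theta$. So its product with $\one_{\cE^c}$ has $L^p$ norm at most $AK^{d+1}\ell^\theta\,\PP(\cE^c)^{1/(2p)}$. The terms of the last sum are independent. Each has mean at most $\eps K^{d/p-d}$ and $p$-th moment at most $\eps^p$. By Rosenthal's inequality, this sum has $L^p$ norm at most $A\eps K^{d/p}\le A\eps K^{\theta/2}$. Dividing by $n^\theta$ proves (b).
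\end{proof}

We also record that a lower comparison constant cannot be much larger than an upper one.

\begin{lemma}\label{lem:compare}
If $\eps$ is small, $n$ is a large scale, $u_n(c)\le\eps$ and $v_n(c')\le\eps$, then $c'\le(1+A\eps)c$.
\end{lemma}

\begin{proof}
Let $x$ be a central vertex of $\Lambda=[0,n)^d$, and let $y=x+(\lfloor\delta n\rfloor,0,\dots,0)$ for a small constant $\delta$. By Theorem~\ref{thm:known}(a) and~\eqref{eq:escape}, with probability at least $1/2$ we have $n^\theta/A\le D(x,y)<D(x,\ZZ^d\setminus\Lambda)$. In this case $D_\Lambda(x,y)=D_{\Lambda^*}(x,y)=D(x,y)$. With probability at least $3/4$, both $X^+_\Lambda(c)$ and $X_\Lambda^-(c')$ are at most $8\eps$. The two events intersect, and on their intersection
\[
c'\big(D(x,y)-8\eps n^\theta\big)\le T_\Lambda(x,y)\le c\big(D(x,y)+8\eps n^\theta\big).\qedhere
\]
\end{proof}

\section{Improving an Upper Bound that is not Tight}\label{sec:rigid}

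We now show that if $T\le cD$ holds approximately on some scale and $T\ge cD$ does not, then the constant $c$ can be lowered on larger scales.

\begin{prop}[Self-Improvement]\label{prop:rigid}
For every $\eps\in(0,1)$ there is $\chi\in(0,1/2)$ with the following property. Let $\ell\to\infty$ along a sequence of scales, and let $c=c(\ell)\ge\ell^{-\theta/8}$ satisfy $u_\ell(c)\to0$ and $v_\ell(c)\ge\eps$. Then, with $K$ running through the scales,
\[
\lim_{K\to\infty}\ \limsup_{\ell\to\infty}\ u_{K\ell}\big((1-\chi)c\big)=0 .
\]
\end{prop}

\begin{proof}
Throughout, $K$ is large, $\ell$ is large in terms of $K$, $n=K\ell$ and $\Lambda=[0,n)^d$. A \emph{geodesic} is a shortest path in $H[\Lambda]$, and $|\pi|$ is the length of a path $\pi$. We define the \emph{gain} of a pair $x,y\in\Lambda$ by
\[
F(x,y)=D_\Lambda(x,y)-T_\Lambda(x,y)/c .
\]
If a geodesic is cut into segments, then the gain of its endpoints is at least the sum of the gains of the segments. Our aim is to show that, approximately, $F\ge\chi D_\Lambda$.

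For every $\delta>0$ we have $X^+_\Lambda(c)\le(1+\delta)X_\Lambda^+((1+\delta)c)+\delta n^{-\theta}\diam(\Lambda)$. Proposition~\ref{prop:transfer}(b), applied with tolerance $\max\{u_\ell(c),\ell^{-\theta/2}\}$, therefore shows that
\begin{equation}\label{eq:fixedK}
u_{K\ell}(c)\to0\qquad\text{as $\ell\to\infty$, for every fixed $K$.}
\end{equation}
In particular, the event
\[
\cU=\{F(x,y)\ge-\eps\ell^\theta/20\text{ for all }x,y\in\Lambda\}
\]
has probability tending to one for every fixed $K$.

\smallskip\noindent\emph{Step 1: Shortcut boxes.}
Call an $\ell$-box $Q$ a \emph{shortcut box} if
\[
X_Q^-(c)\ge\eps/2\qquad\text{and}\qquad D(Q,\ZZ^d\setminus Q^*)>\diam(Q).
\]
This property is local. We claim that its probability is bounded below in terms of $\eps$. We have $\|X_Q^-(c)\|_p\ge\eps$ and $\|X_Q^-(c)\|_{2p}\le A$. Hence there is $M=M(\eps)$ such that the event $\{X_Q^-(c)\ge\eps/2,\ \diam(Q)\le M\ell^\theta\}$ has probability at least $1/M$. Given the inputs inside $Q$, this event is decreasing in the remaining edges of $H$. The event of Lemma~\ref{lem:isolate} is decreasing and depends only on those remaining edges. The claim now follows from the Harris inequality.

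If $Q\subseteq\Lambda$ is a shortcut box, then every geodesic between two points of $Q$ stays in $Q^*$. So $D_\Lambda\ge D_{Q^*}$ on $Q$. Since also $T_\Lambda\le T_Q$, there are $z,z'\in Q$ with
\begin{equation}\label{eq:gain}
F(z,z')\ge\eps\ell^\theta/2 .
\end{equation}

\smallskip\noindent\emph{Step 2: Geodesics pass close to many shortcut boxes.}
We introduce scales $\ell'<\ell<L<r<L'$ and an integer $\sigma\ge L^\theta$. All ratios between these scales, and the ratio $\sigma/\ell^\theta$, will be bounded in terms of $\eps$. Call an $L$-box $R$ \emph{regular} if
\begin{itemize}
\item it contains a shortcut box $Q$ with $\dist(Q,\ZZ^d\setminus R)\ge3\ell$,
\item $\diam(R)\le\sigma$, and
\item every $\ell'$-box in $R$ has diameter at most $\eps\ell^\theta/20$.
\end{itemize}
We can make the probability of being irregular as small as we like, by choosing first $L/\ell$, then $\sigma/L^\theta$ and then $\ell/\ell'$ large. For the first condition this follows from Step~1 and Finner's inequality. For the other two it follows from Theorem~\ref{thm:known}(a) with $q>d/\theta$ and a union bound. A geodesic has at most $\diam(R)+1$ vertices in a box $R\subseteq\Lambda$, and the local family $\one_{R\text{ irregular}}(\diam(R)+1)$ has $L^p$ norm an arbitrarily small multiple of $L^\theta$.

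Let $r$ be the smallest scale with $r^\theta\ge10\sigma$, and apply Lemma~\ref{lem:fast} to the scales $r$ and $L'$. Within an $L'$-box $R\subseteq\Lambda$, a geodesic has at most $\min\{\Phi_R,\diam(R)+1\}$ vertices in $L'$-fast $r$-boxes. This minimum has mean at most $Ar^\theta$ and $L^{2p}$ norm at most $A(L')^\theta$. By interpolation, its $L^p$ norm is an arbitrarily small multiple of $(L')^\theta$ if $L'/r$ is large.

We apply Lemma~\ref{lem:sums} to these two families, and fix the parameters so that the following holds with probability at least $1-O_\eps(K^{-\theta/4})$:
\begin{equation}\label{eq:regular}
\begin{gathered}
\text{every geodesic $\pi$ has at most $|\pi|/100+K^{3\theta/4}\ell^\theta$ vertices}\\
\text{that lie in an irregular $L$-box or in an $L'$-fast $r$-box.}
\end{gathered}
\end{equation}

Call a pair $xy$ \emph{big} if $|x-y|_\infty\ge3\ell$. Let $U,P$ be $\ell'$-boxes with $3\ell\le\dist(U,P)\le2L'$. For large $\ell$, the set $U\times P$ is a union of oriented blocks, and
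\begin{equation}\label{eq:nu}
\sum_{e\subseteq U\times P}h_e\ge\PP(\text{$H$ has an edge between $U$ and $P$})\ge2\nu
\end{equation}
for some $\nu=\nu(\eps)>0$. Call a block \emph{empty} if it contains no edge of $G$ or $H$. Consider the oriented blocks that consist of big pairs in $\Lambda$, and sum $h_e$ over the nonempty ones. This sum has expectation at most $\sum_e h_e(h_e+\EE g_e)\le AK^d\max_e\rho_e$, which tends to zero as $\ell\to\infty$.

Let $\cR$ be the event that this sum is at most $\nu$, that~\eqref{eq:regular} holds, and that $\cU$ occurs. We have shown that $\lim_K\limsup_\ell\PP(\cR^c)=0$.

\smallskip\noindent\emph{Step 3: Rerouting a geodesic through a shortcut box.}
Fix $x,y\in\Lambda$. For $b,s>0$ define the event
\[
\cA(b,s)=\{D_\Lambda(x,y)\ge bn^\theta,\ F(x,y)\le sn^\theta\}.
\]
Fix $0<b'<b$ and $s'>s>0$, and let $K$ be large in terms of these numbers. A \emph{configuration} consists of the two edge sets and the costs. All choices below are made by a fixed measurable rule.

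Given a configuration $\xi\in\cA(b,s)\cap\cR$, choose a geodesic $\pi=(\pi_0,\pi_1,\dots)$ from $x$ to $y$. Call a time $i\in[10\sigma,|\pi|-10\sigma]$ \emph{suitable} if $\pi_{i-10\sigma}$, $\pi_i$ and $\pi_{i+10\sigma}$ lie in regular $L$-boxes, and $\pi_i$ does not lie in an $L'$-fast $r$-box. By~\eqref{eq:regular}, at least $|\pi|/2$ times are suitable. Select at least $|\pi|/(4\sigma)$ of them with pairwise differences greater than $\sigma$. The corresponding vertices $\pi_i$ lie in distinct $L$-boxes.

For a selected time $i$, let $R$ be the $L$-box of $\pi_i$. Let $Q\subseteq R$ be a shortcut box as in the definition of regularity, and let $z,z'\in Q$ satisfy~\eqref{eq:gain}. Let
\[
U,\ P,\ P',\ V\quad\text{be the $\ell'$-boxes containing}\quad\pi_{i-10\sigma},\ z,\ z',\ \pi_{i+10\sigma},
\]
respectively. Since $\diam(R)\le\sigma$, the boxes $U$ and $V$ lie outside $R$, and they are distinct. Since $\pi_i$ is not in a fast box, both $\dist(U,P)$ and $\dist(P',V)$ lie between $3\ell$ and $2L'$.

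Call a pair $(e,f)$ of oriented blocks \emph{admissible for $\xi$} if both are empty and, for some selected time, $e\subseteq U\times P$ and $f\subseteq P'\times V$. If $\xi\notin\cA(b,s)\cap\cR$, no pair is admissible. Different selected times give different pairs. So by~\eqref{eq:nu} and the definition of $\cR$, there is $\nu'=\nu'(\eps)\in(0,1)$ such that
\begin{equation}\label{eq:many}
\sum_{(e,f)\text{ admissible}}h_eh_f\ge\frac{\nu^2|\pi|}{4\sigma}\ge\nu'bK^\theta\qquad\text{on }\cA(b,s)\cap\cR .
\end{equation}

\begin{claim}
Let $(e,f)$ be admissible for $\xi$. Let $\xi'$ arise from $\xi$ by adding edges of $G$ and $H$ in $e$ and $f$, including at least one edge of $H$ in each. Then $\xi'\in\cA(b',s')$. Moreover, every geodesic from $x$ to $y$ in $\xi'$ has two consecutive big edges that traverse $e$ and $f$, in this order, and the segment between them has gain at least $\eps\ell^\theta/5$ in $\xi'$.
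\end{claim}

To prove the claim, call distances in $\xi$ \emph{old}. The sets $U$, $P\cup P'$ and $V$ lie within old $D_\Lambda$-distance $\sigma$ of $\pi_{i-10\sigma}$, $\pi_i$ and $\pi_{i+10\sigma}$, respectively. So they have mutual old distances at least $8\sigma$. Any two points of their union have old $D_\Lambda$-distance at most $22\sigma$ and, by $\cU$, old $T_\Lambda/c$-distance at most $23\sigma$. All new edges have their endpoints in this union. They therefore decrease $D_\Lambda(x,y)$ by at most $22\sigma$ and increase $F(x,y)$ by at most $23\sigma$. Since $\sigma/n^\theta=O_\eps(K^{-\theta})$, we get $\xi'\in\cA(b',s')$.

Using one new edge in $e$ and one in $f$, we can go from $\pi_{i-10\sigma}$ to $\pi_{i+10\sigma}$ with at most $2\sigma$ edges. So a new geodesic from $x$ to $y$ has length at most $|\pi|-18\sigma$, and it uses a new edge. Its part before the first new edge has length at least $i-11\sigma$, and at least $i-\sigma$ unless it ends in $U$. Its part after the last new edge has length at least $|\pi|-i-11\sigma$, and at least $|\pi|-i-\sigma$ unless it starts in $V$. It follows that the first new edge lies in $e$, the last one lies in $f$, and the part between them has length at most $4\sigma$.

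Hence the new geodesic contains an edge in $e$, followed by a segment of at most $4\sigma$ old edges, followed by an edge in $f$. The segment starts in $U\cup P$ and ends in $P'\cup V$. As it is shorter than $8\sigma$, it must start in $P$ and end in $P'$. It is an old geodesic between points of $Q$, so it stays in $Q^*$ and contains no big edge.

Finally, moving one endpoint within an $\ell'$-box of $R$ changes the old $D_\Lambda$ by at most $\eps\ell^\theta/20$, and by $\cU$ it changes the old $T_\Lambda/c$ by at most $\eps\ell^\theta/10$. By~\eqref{eq:gain}, the old gain of the segment is at least $(\frac12-\frac3{10})\eps\ell^\theta=\eps\ell^\theta/5$. In $\xi'$, the endpoints of the segment have the same $D_\Lambda$-distance, and their cost-distance can only be smaller. This proves the claim.

\smallskip\noindent\emph{Step 4: Double counting.}
For a configuration $\xi$, let $\xi_{ef}$ be obtained by emptying the blocks $e$ and $f$. Let $N(\xi)$ be the number of pairs $(e,f)$ that are admissible for $\xi_{ef}$ and such that, in $\xi$, both blocks contain an edge of $H$. By the construction of the coupling, the edges of $H$ in $e$ and $f$ are independent of $\xi_{ef}$. Also, if $(e,f)$ is admissible for $\xi$, then $\xi=\xi_{ef}$. Thus~\eqref{eq:many} gives
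\begin{equation}\label{eq:lowerN}
\EE N=\sum_{(e,f)}h_eh_f\,\PP\big((e,f)\text{ is admissible for }\xi_{ef}\big)\ge\nu'bK^\theta\,\PP\big(\cA(b,s)\cap\cR\big).
\end{equation}

For an upper bound, suppose that $N\ge1$. By the claim, $\cA(b',s')$ occurs. Fix one geodesic from $x$ to $y$. Different pairs counted by $N$ correspond to different pairs of consecutive big edges on it. So it contains $N$ edge-disjoint segments of gain at least $\eps\ell^\theta/5$. On $\cU$, it follows that
\[
s'n^\theta\ge F(x,y)\ge N\eps\ell^\theta/5-(N+1)\eps\ell^\theta/20\ge N\eps\ell^\theta/10 .
\]
In any case, $N$ is at most the number of big edges of $H[\Lambda]$, whose second moment is bounded for fixed $K$. Hence $\EE[N\one_{\cU^c}]\to0$ as $\ell\to\infty$, and
\begin{equation}\label{eq:upperN}
\EE N\le\frac{10s'K^\theta}{\eps}\,\PP\big(\cA(b',s')\big)+o(1),
\end{equation}
uniformly in $x$ and $y$. Define $\psi(b,s)=\limsup_K\limsup_\ell\max_{x,y\in\Lambda}\PP(\cA(b,s))$. Comparing~\eqref{eq:lowerN} with~\eqref{eq:upperN}, we obtain
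\[
\psi(b,s)\le\frac{10s'}{\eps\nu'b}\,\psi(b',s')\qquad\text{whenever }0<b'<b\text{ and }s'>s>0 .
\]
Put $\chi=\eps\nu'/100$. Given $b>0$, choose sequences $b=b_0>b_1>\dots>b/2$ and $2\chi b=s_0<s_1<\dots<\frac52\chi b$. Then $\psi(b_i,s_i)\le\frac12\psi(b_{i+1},s_{i+1})$ for all $i$. Since $\psi\le1$, we conclude that
\begin{equation}\label{eq:psi}
\psi(b,2\chi b)=0\qquad\text{for every }b>0 .
\end{equation}

\smallskip\noindent\emph{Step 5: From one pair to all pairs.}
In this step, limits are taken as $\ell\to\infty$ and then $K\to\infty$. Fix $\delta>0$, and consider the event
\begin{equation}\label{eq:badpair}
F(x,y)<\chi D_\Lambda(x,y)-\delta n^\theta .
\end{equation}
On $\cU$ and for large $K$, it forces $D_\Lambda(x,y)\ge\delta n^\theta$. If $D_\Lambda(x,y)/n^\theta\in[b,2b)$, it implies $\cA(b,2\chi b)$. Since $\diam(\Lambda)/n^\theta$ is tight, \eqref{eq:psi} for finitely many values of $b$ shows that the probability of~\eqref{eq:badpair} tends to zero, uniformly in $x$ and $y$.

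By Theorem~\ref{thm:known}(a), we can divide $\Lambda$ into a bounded number of boxes so that, with probability as close to one as we wish, all of them have diameter at most $\delta n^\theta$. On $\cU$, their $T_\Lambda/c$-diameters are then at most $2\delta n^\theta$. We apply the previous paragraph to the finitely many pairs of corners of these boxes. As $\delta$ is arbitrary, this shows that
\[
(1-\chi)X_\Lambda^+\big((1-\chi)c\big)=n^{-\theta}\max_{x,y\in\Lambda}\big(\chi D_\Lambda(x,y)-F(x,y)\big)
\]
tends to zero in probability. This variable lies between $0$ and $X_\Lambda^+(c)+n^{-\theta}\diam(\Lambda)$. The first summand tends to zero in $L^p$ by~\eqref{eq:fixedK}, and the second is bounded in $L^{2p}$. So the convergence holds in $L^p$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

For a large scale $n$, let $K_n$ be the largest scale with $K_n^{A_0+\theta}\le\omega(\sqrt n)^{-\zeta}$, and put
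\[
\eps_n=K_n^{-\theta/4},\qquad n'=n/K_n .
\]
The sequence $K_n$ is nondecreasing, tends to infinity, and satisfies $K_n\le n^{1/4}$. In particular, $n'\ge\sqrt n$ and $\eps_n\ge n^{-\theta/2}$. If $\ell\ge\sqrt n$ and $K\le K_n$, then the error in Proposition~\ref{prop:transfer} satisfies
\begin{equation}\label{eq:error}
\eps'\le2A_0K^{-\theta/2}.
\end{equation}
For large $n$, this is at most $\eps_n$ provided that $K_n/K$ stays bounded. We define the best comparison constants on scale $n$ by
\[
c_n^+=\min\{c:u_n(c)\le\eps_n\},\qquad c_n^-=\max\{c:v_n(c)\le\eps_n\}.
\]
Both sets are nonempty and closed in $(0,\infty)$. By Lemma~\ref{lem:compare}, the two constants exist for large $n$ and satisfy $c_n^-\le(1+o(1))c_n^+$.

\begin{lemma}[The Two Constants Agree]\label{lem:agree}
As $n\to\infty$ through the scales, $c_n^+/c_n^-\to1$ and $c_{2n}^+/c_n^+\to1$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:transfer}(a) and~\eqref{eq:error} give $c_n^-\ge(1-o(1))c_{n'}^-$. Iterating, we get $c_n^-\ge n^{-o(1)}$, and hence $c_n^+\ge n^{-o(1)}$. So the lower bounds on $c$ in Propositions~\ref{prop:transfer}(b) and~\ref{prop:rigid} hold in all applications below. In particular, $c_n^+\le(1+o(1))c_{n'}^+$.

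Write $\varrho_n=c_n^+/c_n^-$. Fix $\eps\in(0,\eps_0)$, and let $\chi$ be given by Proposition~\ref{prop:rigid}. We distinguish two cases for $\ell=n'$.

First suppose that $v_\ell(c_\ell^+)\le\eps$. Then Proposition~\ref{prop:transfer}(a) gives $c_n^-\ge c_\ell^+/(1+A_0\eps^\zeta)$. Hence $\varrho_n\le1+2A_0\eps^\zeta$ if $n$ is large.

Now suppose that $v_\ell(c_\ell^+)>\eps$. Choose $\delta\in(0,\eps_0)$ with $(1-\chi)(1+A_0\delta^\zeta)\le1-\chi/2$. Apply Proposition~\ref{prop:rigid} to the sequence of all scales $\ell$ with $v_\ell(c^+_\ell)>\eps$, which we may assume to be infinite. It provides a fixed $K$ such that $u_{K\ell}((1-\chi)c_\ell^+)\le\delta$ for all large $\ell$ in this sequence. Proposition~\ref{prop:transfer}(b), applied from scale $K\ell$ to scale $n$, then yields $c_n^+\le(1-\chi/2)c_\ell^+$.

Combining the two cases, all large $n$ satisfy
\[
\varrho_n\le\max\big\{1+2A_0\eps^\zeta,\ (1-\chi/3)\varrho_{n'}\big\}.
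\]
Since $\sqrt n\le n'<n$, we can iterate this until we reach a fixed finite set of scales, and the number of iterations tends to infinity with $n$. Thus $\limsup_n\varrho_n\le1+2A_0\eps^\zeta$. As $\eps$ is arbitrary, $\varrho_n\to1$.

For the second assertion, apply Proposition~\ref{prop:transfer} from scale $\ell=(2n)'$ to each of the scales $m=n$ and $m=2n$. This gives $c_m^+\le(1+o(1))c_\ell^+$ and $c_m^-\ge(1-o(1))c_\ell^-$. By the first assertion, $c_m^+/c_\ell^+\to1$ in both cases.
\end{proof}

\begin{lemma}[Convergence of the Constants]\label{lem:converge}
If $\EE\kappa^{1+\eta}<\infty$ for some $\eta>0$, then $c_n^+$ converges to a limit in $(0,\infty)$.
\end{lemma}

\begin{proof}
Under this assumption, $\omega(\ell)$ decays like a negative power of $\ell$. Fix $\delta>0$, then a large integer $j$, and then a large scale $m$. Every sufficiently large scale $n$ can be written as
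\[
n=m\,2^{k_1+\dots+k_t}\qquad\text{with integers }j+i\le k_i\le2(j+i),
\]
where $t\to\infty$ as $n\to\infty$. Indeed, the possible exponents with $t$ terms are all integers in $[S_t,2S_t]$, where $S_t=\sum_{i\le t}(j+i)$, and $S_{t+1}\le2S_t+1$.

Starting from $c_m^\pm$ with tolerance $\eps_m$, we apply Proposition~\ref{prop:transfer} successively with the ratios $2^{k_i}$. The $i$-th application starts from a scale $\ell\ge m2^{i(i-1)/2}$ and has ratio $K\le4^{j+i}$. If $m$ is large in terms of $j$, then $K\le\ell$ and $K^{A_0}\omega(\ell)^\zeta\le K^{-\theta/2}$ for all $i$. So after the $i$-th application we may take the tolerance $2A_02^{-(j+i)\theta/2}$, which lies in the range allowed for the next one. These tolerances decay geometrically. For large $j$ and $m$, the product of all factors $1+A_0\eps^\zeta$ is therefore at most $1+\delta$.

Hence $u_n((1+\delta)c_m^+)\to0$ and $v_n(c_m^-/(1+\delta))\to0$ as $n\to\infty$. Lemmas~\ref{lem:compare} and~\ref{lem:agree} now give
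\[
\frac{c_m^-}{1+\delta}\le\liminf_{n}c_n^+\le\limsup_nc_n^+\le(1+\delta)c_m^+ .
\]
The outer terms are positive and finite, and their ratio can be made arbitrarily close to one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $n$, let $\mu(n)$ be the value of $c^+$ at the largest scale not exceeding $n$. By Lemma~\ref{lem:agree}, $\mu$ is slowly varying. If $\EE\kappa^{1+\eta}<\infty$, we replace it by its limit from Lemma~\ref{lem:converge}. It remains to pass from distances inside a window to distances in the whole graph.

Fix a large $M$. Let $N$ be the smallest scale with $N\ge4M^2n$, and let $\Lambda=[-N/2,N/2)^d$, which is an $N$-window. We have $c_N^\pm=(1+o(1))\mu(n)$, and $\diam(\Lambda)/n^\theta$ is tight. So by the definition of $c_N^\pm$, w.h.p.
\begin{equation}\label{eq:sandwich}
D(x,y)-o(n^\theta)\le\frac{T_\Lambda(x,y)}{\mu(n)}\le D_\Lambda(x,y)+o(n^\theta)\qquad\text{for all }x,y\in\Lambda .
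\end{equation}

Put $t=M^{\theta/2}n^\theta$ and consider the following three events:
\begin{itemize}
\item $\diam(\Gamma_n)\le t$;
\item $D(\Gamma_n,\ZZ^d\setminus\Gamma_{Mn})>4t$;
\item $G$ has no edge between $\Gamma_{Mn}$ and $\ZZ^d\setminus\Lambda$.
\end{itemize}
Their probabilities tend to one as $M\to\infty$, uniformly in $n$. For the first, this follows from Theorem~\ref{thm:known}(a). For the second, use~\eqref{eq:escape} with $r$ of order $\sqrt M\,n$. For the third, the expected number of such edges is at most $AM^{-d}$.

Suppose that all three events and~\eqref{eq:sandwich} hold. A path in $H$ that starts in $\Gamma_n$ and leaves $\Lambda$ has length greater than $4t$. A path in $G$ that does so first reaches $\Lambda\setminus\Gamma_{Mn}$ inside $\Lambda$, so by~\eqref{eq:sandwich} it costs at least $3t\mu(n)$ for large $n$. Paths that leave $\Lambda$ are thus irrelevant for distances up to $2t$. By~\eqref{eq:sandwich} again,
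\begin{equation}\label{eq:final}
\sup_{x\in\Gamma_n,\ y\in\ZZ^d}\Big|\min\Big\{\frac{T(x,y)}{\mu(n)},2t\Big\}-\min\{D(x,y),2t\}\Big|=o(n^\theta).
\end{equation}
For $x,y\in\Gamma_n$ we have $D(x,y)\le t$, so both minima can be dropped. Letting $M\to\infty$ proves the first two assertions.

Finally, let $\EE\kappa=\infty$. Replacing $\kappa$ by $\min\{\kappa,M\}$ gives a subgraph of $G$ whose kernel has a finite mean $\beta_M$. By what we have proved, w.h.p.\ $\max_{x,y\in\Gamma_n}T(x,y)\le n^{\theta(\beta_M)+o(1)}$. As $M\to\infty$, we have $\beta_M\to\infty$, and hence $\theta(\beta_M)\to0$ by Theorem~\ref{thm:known}(c).
\end{proof}

Theorem~\ref{thm:SFP} follows as explained in Section~\ref{sec:general}, with Theorem~\ref{thm:known}(d) giving the convergence in law. For $\tau>3$ we have $\EE[w^{2+\eta}]<\infty$ whenever $\eta<\tau-3$. So Theorem~\ref{thm:typical} follows from Theorem~\ref{thm:SFP}(i) and (ii), Theorem~\ref{thm:known}(a) and translation invariance.

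\subsection{Proof of the shape theorem}

\begin{proof}[Proof of Corollary~\ref{cor:shape}]
Here $\mu$ is a constant, and we may assume that $\eps<1/2$. Apply~\eqref{eq:final} with $x=0$ and $n=\lceil(k/\mu)^{1/\theta}\rceil$. The error is $o(k)$, and the truncation level is $2t\ge2k/\mu$. So for large $k$, the inequality $D(0,y)\le(1-\eps)k/\mu$ implies $d_G(0,y)\le k$, which in turn implies $D(0,y)\le(1+\eps)k/\mu$. Letting $M\to\infty$ proves the two inclusions. The size of the ball then follows from Theorem~\ref{thm:known}(b).
\end{proof}

\appendix

\section{Extending the lower bound to GIRG and HRG}\label{sec:GIRG}

\begin{proof}[Proof of Corollary~\ref{cor:GIRG}]
Let $N=n^{1/d}$, and first consider a GIRG on the cube. We can couple its weighted vertices so that w.h.p.\ they form a subset of a Poisson process of intensity $2$ on $\RR^d$ with i.i.d.\ weights. For $z\in\ZZ^d$, let $W_z$ be the sum of the squared weights of the Poisson points in the unit cube $z+[0,1)^d$. The $W_z$ are i.i.d., and $\EE W_z^{1+\eta}<\infty$ for some $\eta>0$ because $\tau>3$.

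Given the points and weights, different pairs of unit cubes are joined by an edge independently. The probability for the pair $z,z'$ is at most $\min\{1,AW_zW_{z'}|z-z'|^{-2d}\}$. For touching cubes, this holds because $W_z\ge1$ whenever the cube is nonempty. So contracting each unit cube turns the GIRG into a subgraph of the model of Section~\ref{sec:general} with $\kappa(W,W')=AWW'$. Contraction does not increase distances. Let $\theta=\theta(\EE\kappa)$ and fix $0<\gamma<\theta/d$.

Fix a small $\delta>0$. Call $z$ \emph{exceptional} if, in the dominating graph, a path of length at most $n^\gamma$ leads from $z$ to a vertex $z'$ with $|z-z'|_\infty\ge\delta N$. Since $n^\gamma=o(N^\theta)$, this has probability $o(1)$ by~\eqref{eq:final}, \eqref{eq:escape} and translation invariance. By the Cauchy--Schwarz inequality, the expected number of Poisson points of the GIRG cube that lie in exceptional unit cubes is $o(n)$. So w.h.p.\ the first chosen vertex is not in an exceptional unit cube. The second chosen vertex is within distance $2\delta N$ of it with probability $O(\delta^d)$. Letting $\delta\to0$ proves the claim on the cube.

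On the torus, apply the same argument to the edges that do not wrap around. With probability $1-O(\sqrt\delta)$, the first vertex has distance at least $\sqrt\delta N$ from the boundary of the fundamental domain. In that case, a wrapping edge with an endpoint within distance $2\delta N$ of this vertex has length at least $\sqrt\delta N/2$. Since $\EE[w^2]<\infty$, the expected number of such edges is $O((\delta N)^d(\sqrt\delta N)^{-d})=O(\delta^{d/2})$. If there are none, the previous argument applies unchanged, and we again let $\delta\to0$.
\end{proof}

\end{document}
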